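\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Facewise Linear Functions]{Facewise Linear Functions and the Lifting Theorem for 1-Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{M} McDaniel proved that a reducible 1-skeleton has a total lift exactly when its $2$-faces are level and have trivial normal holonomy.  In this paper we give a short, self-contained proof of his theorem.  The missing coordinates of the lift are obtained by choosing one linear map for each $2$-face, in a single pass through the vertices from bottom to top.  As an application we recover his characterization of the 1-skeleta of projected simple polytopes, without equivariant cohomology.
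\end{abstract}

\maketitle

\section{Introduction}

A 1-skeleton in $\R^n$ consists of a $d$-valent graph $\Gamma$, a connection $\theta$ which carries the edges at one end of each edge to those at the other end, and a labeling $\alpha$ of the oriented edges by vectors, subject to linear relations with positive coefficients $\lambda$.  Guillemin and Zara \cite{GZ} developed these objects as combinatorial models for the torus actions of Goresky, Kottwitz, and MacPherson \cite{GKM}.  A simple $d$-polytope gives a 1-skeleton whose labels at each vertex form a basis of $\R^d$.  One says that a 1-skeleton has a \emph{total lift} if it is a linear projection of one with this basis property.  The main result of \cite{M} is the following; the terms are defined in Section 2.

\begin{theorem}[McDaniel]
\label{thm:main}
A reducible $d$-valent 1-skeleton $(\Gamma,\alpha,\theta,\lambda)$ in $\R^n$ admits a total lift if and only if
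\begin{equation}
\text{each of its $2$-faces is level and has trivial normal holonomy.}\tag{$\dagger$}
\end{equation}
\end{theorem}

From it McDaniel deduced a description of projected polytopes.

\begin{corollary}[McDaniel]
\label{cor:polytope}
The 1-skeleta of projected simple polytopes are precisely the reducible 1-skeleta that satisfy $(\dagger)$ and admit an embedding.
\end{corollary}

The difficulty in Theorem \ref{thm:main} is the sufficiency of $(\dagger)$.  The proof in \cite{M} extends the blow-up, reduction, and cutting operations of \cite{GZ} to degenerate labelings.  It realizes $\Gamma$ as a cross section of $\Gamma\times[0,1]$, and carries a lift through a sequence of blow-ups and blow-downs.

A second method has since been developed for integral GKM graphs.  Kuroki \cite{K} introduced the group of scalar solutions of the linear relations satisfied by $\alpha$, and showed that its rank governs the existence of lifts.  Goertsches and Solomadin \cite{GS} identified this group with the invariants of a representation of $\pi_1(\Gamma)$.  They proved that it has full rank when the $2$-faces have trivial normal holonomy and normally generate $\pi_1(\Gamma)$ \cite[Theorem 4.19]{GS}.  They also derived the generation property from a suitable acyclic orientation, by a double induction on loops \cite[Theorem 3.10]{GS}.  See \cite{GW,W} for related arguments.  The results of \cite{GS} assume $3$-independent labels and coefficients $\lambda=\pm1$, so they do not contain Theorem \ref{thm:main}.  Their method can be adapted to it, however, and it is the closest earlier work that we know.

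Our proof takes as its unknowns one linear map for each $2$-face.  Faces that share an edge are required to agree on its label, and Lemma \ref{lem:extend} shows that the maps can be chosen greedily, in the order of the lowest vertices of the faces.  There is one identity to check, and it is a telescoping product.  None of the operations of \cite{M} is needed.  Nor do we need the ingredients of the second method: there are no transport matrices, no representation of $\pi_1(\Gamma)$, and no decomposition of loops into faces.  The proof of Theorem \ref{thm:main} quotes no earlier result, and it uses only a part of $(\dagger)$ (see Section 5).

Two of the ideas are borrowed.  Building a lift by adjoining scalar solutions as new coordinates is the idea of \cite{K}.  Comparing two descending edges by means of the $2$-face beneath them is the pattern of Newman's diamond lemma \cite{N}; it is used for simple polytopes in \cite{JKK} and for GKM graphs in \cite{GS}.  The easy necessity half of Theorem \ref{thm:main} is proved essentially as in \cite{M}.

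The paper has five sections.  Section 2 recalls the definitions.  Section 3 introduces facewise linear functions and proves Lemma \ref{lem:extend}.  Section 4 deduces Theorem \ref{thm:main} and then Corollary \ref{cor:polytope}.  Section 5 records what else the proof gives.

\section{1-Skeleta}

The definitions in this section are those of \cite{M}.

\subsection{Preliminaries}
Let $\Gamma$ be a finite, connected, simple, $d$-valent graph with vertex set $V_\Gamma$ and oriented edge set $E_\Gamma$.  We assume $d\geq2$, since otherwise there is nothing to prove.  The reverse of $e=pq$ is $\bar e=qp$, and $E^p$ is the set of oriented edges starting at $p$.  A \emph{connection} $\theta$ assigns to each $e=pq$ a bijection $\theta_e\colon E^p\to E^q$, with $\theta_e(e)=\bar e$ and $\theta_{\bar e}=\theta_e^{-1}$.

\begin{definition}
A \emph{1-skeleton} $(\Gamma,\alpha,\theta,\lambda)$ in $\R^n$ is given by a connection $\theta$, a function $\alpha\colon E_\Gamma\to\R^n$, and numbers $\lambda_e(e')>0$, such that for every vertex $p$ and all distinct $e,e'\in E^p$:
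\begin{enumerate}[{A}1.]
\item $\alpha(e)$ and $\alpha(e')$ are linearly independent;
\item $\alpha(\bar e)=-m_e\,\alpha(e)$ for some $m_e>0$;
\item $\alpha(e')-\lambda_e(e')\,\alpha(\theta_e(e'))\in\R\cdot\alpha(e)$.
\end{enumerate}
\end{definition}

Usually one asks that $m_e=1$.  Both conventions occur in \cite{M}, and we cover both: the lift we construct has the same $m_e$ as $\alpha$.

A \emph{subskeleton} is a regular subgraph $\Gamma_0$ preserved by the connection.  That is, writing $E_0^p$ for its edges at $p$, we have $\theta_e(E_0^p)=E_0^q$ for each edge $e=pq$ of $\Gamma_0$.  The remaining edges at a vertex of $\Gamma_0$ are \emph{normal} to $\Gamma_0$.

\begin{lemma}
\label{lem:span}
Suppose that $A\colon E_\Gamma\to\R^N$ satisfies A2 and A3, and let $\Gamma_0$ be a connected subskeleton, possibly $\Gamma$ itself.  Then the span of $A(E_0^p)$ is the same at all vertices $p$ of $\Gamma_0$.
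\end{lemma}
\begin{proof}
If $pq$ is an edge of $\Gamma_0$, then A2 and A3 place $A(E_0^p)$ in the span of $A(E_0^q)$, and vice versa.
\end{proof}

\subsection{Polarizations and $2$-Faces}
A covector $\xi\in(\R^n)^*$ is \emph{generic} if it vanishes on no $\alpha(e)$.  The edge $e$ then \emph{ascends} or \emph{descends} according as $\langle\xi,\alpha(e)\rangle$ is positive or negative.  We call $\xi$ \emph{polarizing} if no loop consists of ascending edges.  Given such a $\xi$, we fix a total order on $V_\Gamma$ in which $pq$ ascends exactly when $p<q$.

\begin{definition}
Given a polarizing covector, a \emph{$2$-face} is a $2$-valent subskeleton with exactly one local minimum.  A 1-skeleton is \emph{reducible} if it has a polarizing covector and any two distinct edges $a,b\in E^p$, at any vertex $p$, lie in a unique $2$-face.  We denote this $2$-face by $Q(a,b)$.
\end{definition}

By a theorem of Bolker \cite[Theorem 1.3.1]{GZ}, the number of local minima of a 1-skeleton is the same for all generic covectors, so the notion of a $2$-face does not depend on $\xi$.  Except in the proof of Corollary \ref{cor:polytope}, we work with one fixed $\xi$.

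Every component of a $2$-face has a local minimum, so a $2$-face is a single cycle.  Local minima and maxima alternate around a cycle, so it also has just one local maximum.  Hence, for distinct $a,b\in E^p$,
\begin{equation}
\label{eq:extreme}
\begin{aligned}
&\text{if $a$ and $b$ ascend, then $p$ is the lowest vertex of $Q(a,b)$;}\\
&\text{if $a$ and $b$ descend, then $p$ is the highest vertex of $Q(a,b)$.}
\end{aligned}
\end{equation}

\subsection{Holonomy}
Let $\gamma$ be a loop at $p$ in a $2$-face $Q$, with successive edges $a_1,\dots,a_k$, and let $e\in E^p$ be normal to $Q$.  Put
\begin{equation}
\label{eq:transport}
e_0=e,\qquad e_j=\theta_{a_j}(e_{j-1})\quad(1\leq j\leq k).
\end{equation}
All the $e_j$ are normal to $Q$.  Set
\[
K_\gamma(e)=e_k,\qquad |K_\gamma(e)|=\prod_{j=1}^k\lambda_{a_j}(e_{j-1}).
\]
The face $Q$ has \emph{trivial normal holonomy} if $K_\gamma(e)=e$ for all such $\gamma$ and $e$.  It is \emph{level} if $|K_\gamma(e)|=1$ whenever $K_\gamma(e)=e$.  So $(\dagger)$ says that, for all $Q$, $\gamma$, and $e$,
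\begin{equation}
\label{eq:dagger}
K_\gamma(e)=e\quad\text{and}\quad|K_\gamma(e)|=1.
\end{equation}

\section{Facewise Linear Functions}

Fix a reducible 1-skeleton $(\Gamma,\alpha,\theta,\lambda)$ in $\R^n$ and a real vector space $W$.

\begin{definition}
A function $f\colon E_\Gamma\to W$ is \emph{facewise linear} if for each $2$-face $Q$ there is a linear map $L_Q\colon\R^n\to W$ such that
\begin{equation}
\label{eq:linear}
f(e)=L_Q\,\alpha(e)\quad\text{for every oriented edge $e$ of $Q$.}
\end{equation}
\end{definition}

Such a function satisfies A2 and A3 with the same constants as $\alpha$.  Indeed, the edges $e$, $\bar e$, $e'$, and $\theta_e(e')$ all lie in $Q(e,e')$, so we may apply $L_{Q(e,e')}$ to the relations for $\alpha$.

\begin{lemma}
\label{lem:extend}
Assume $(\dagger)$, and let $o$ be the lowest vertex of $\Gamma$.  Then every function $E^o\to W$ extends to a facewise linear function $f\colon E_\Gamma\to W$.
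\end{lemma}
\begin{proof}
We visit the vertices in increasing order.  We define $f$ on an edge, in both orientations, when we visit its lower endpoint, and we choose $L_Q$ when we visit the lowest vertex of $Q$.  The inductive hypothesis is that \eqref{eq:linear} holds for all edges on which $f$ has been defined.  On arriving at $p$, these are the edges with an endpoint below $p$.

Let $e\in E^p$ ascend.  Each descending edge $a\in E^p$ proposes a value for $f(e)$, namely $L_{Q(a,e)}\,\alpha(e)$.  We claim that any two descending edges $a\neq b$ propose the same value.

Let $Q=Q(a,b)$.  By \eqref{eq:extreme}, all vertices of $Q$ other than $p$ lie below $p$.  Let $\gamma$ be the loop that goes once around $Q$, with edges $a_1=a,a_2,\dots,a_k=\bar b$.  Define $e_0,\dots,e_k$ by \eqref{eq:transport}, and put $R_j=Q(a_j,e_{j-1})$.  This face contains $a_j$, $e_{j-1}$, and $e_j$.  Since $a_j$ has an endpoint below $p$, the value $f(a_j)$ and the linear map
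\[
D_j=L_{R_j}-L_Q
\]
are already defined.  As $a_j$ lies in both $R_j$ and $Q$, we have $D_j\,\alpha(a_j)=0$.  Applying $D_j$ to A3 therefore gives
\[
D_j\,\alpha(e_{j-1})=\lambda_{a_j}(e_{j-1})\,D_j\,\alpha(e_j)\qquad(1\leq j\leq k).
\]
For $0<j<k$ the edge $e_j$ starts below $p$ and lies in both $R_j$ and $R_{j+1}$, so
\[
D_j\,\alpha(e_j)=D_{j+1}\,\alpha(e_j).
\]
Chaining these equalities and using \eqref{eq:dagger}, we get
\[
D_1\,\alpha(e)=|K_\gamma(e)|\,D_k\,\alpha(K_\gamma(e))=D_k\,\alpha(e).
\]
Thus $L_{R_1}\alpha(e)=L_{R_k}\alpha(e)$.  Now $R_1=Q(a,e)$, and $R_k=Q(b,e)$ because $R_k$ contains $b$ and $e_k=e$.  This proves the claim.

For each ascending $e\in E^p$, let $f(e)$ be the proposed value.  If no edge at $p$ descends, choose $f(e)$ freely, using the prescribed values when $p=o$.  Put $f(\bar e)=-m_ef(e)$.  For each $2$-face $Q$ with lowest vertex $p$, choose $L_Q$ so that \eqref{eq:linear} holds on the two edges of $Q$ at $p$; this is possible by A1.

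The edges treated before $p$ lie in none of these new faces.  A face containing a new edge $e\in E^p$ is $Q(a,e)$ for some $a\in E^p$.  If $a$ descends, then \eqref{eq:linear} holds for $e$ by the claim.  If $a$ ascends, then $p$ is the lowest vertex of $Q(a,e)$ by \eqref{eq:extreme}, and \eqref{eq:linear} holds for $e$ by the choice of $L_{Q(a,e)}$.  In both cases it then holds for $\bar e$ by A2.  This completes the induction.
\end{proof}

\section{Application: Lifting 1-Skeleta}

\subsection{Total Lifts}
A \emph{total lift} of $(\Gamma,\alpha,\theta,\lambda)$ is a function $A\colon E_\Gamma\to\R^d$ such that
\begin{enumerate}[(i)]
\item $A$ satisfies A2 and A3 for the same $\theta$ and $\lambda$;
\item $A(E^p)$ is a basis of $\R^d$ for every vertex $p$;
\item $\alpha=\pi\circ A$ for some surjective linear map $\pi\colon\R^d\to\R^n$.
\end{enumerate}
This notion presupposes that $\alpha$ is \emph{effective}, meaning that each $\alpha(E^p)$ spans $\R^n$, and we assume so from now on.  By Lemma \ref{lem:span} this only amounts to replacing $\R^n$ by the span of the labels.  When $n=d$ we regard $\alpha$ as its own total lift.

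\subsection{Proof of Theorem \ref{thm:main}}
We repeat the statement in the form in which it will be proved.

\begin{theorem1*}
A reducible $d$-valent 1-skeleton in $\R^n$ admits a total lift if and only if \eqref{eq:dagger} holds for every loop $\gamma$ in every $2$-face and every normal edge $e$ at the base point of $\gamma$.
\end{theorem1*}

\begin{proof}
Suppose that \eqref{eq:dagger} always holds.  The $n\times d$ matrix with columns $\alpha(e)$, $e\in E^o$, has rank $n$.  Adjoin $d-n$ rows to make it invertible.  The new rows define a function $E^o\to\R^{d-n}$, which Lemma \ref{lem:extend} extends to a facewise linear function $f$.  Put
\[
A=(\alpha,f)\colon E_\Gamma\to\R^n\times\R^{d-n}.
\]
Then $A$ is facewise linear, which gives (i).  Condition (ii) holds at $o$, and hence everywhere by Lemma \ref{lem:span}.  Projection onto the first factor gives (iii).

Conversely, let $A$ be a total lift.  Let $\gamma$ be a loop at $p$ in a $2$-face $Q$, and let $e\in E^p$ be normal to $Q$.  By Lemma \ref{lem:span}, the span $H$ of the values of $A$ on the two edges of $Q$ at $p$ contains its values on all edges of $Q$.  Applying A3 along $\gamma$, we find
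\[
A(e)\equiv|K_\gamma(e)|\,A(K_\gamma(e))\pmod H.
\]
By (ii), the normal edges at $p$ give a basis of $\R^d/H$.  Hence $K_\gamma(e)=e$ and $|K_\gamma(e)|=1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:polytope}}
An \emph{embedding} is a map $F\colon V_\Gamma\to\R^n$ with $F(q)-F(p)=c_{pq}\,\alpha(pq)$ and $c_{pq}>0$ for every edge $pq$.  The 1-skeleton of a simple $d$-polytope in $\R^d$ is its graph, with each edge $pq$ labeled by a positive multiple of $q-p$, and with the connection that preserves the two-dimensional faces.  A 1-skeleton is that of a \emph{projected simple polytope} if it has a total lift of this form.

\begin{proof}
Suppose that the 1-skeleton is the projection under $\pi$ of that of a simple polytope.  Restricting $\pi$ to the vertices gives an embedding, so every generic covector is polarizing.  The two-dimensional faces of the polytope are convex polygons, so they are $2$-faces, and the 1-skeleton is reducible.  Theorem \ref{thm:main} gives $(\dagger)$.

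Conversely, suppose that the 1-skeleton is reducible, satisfies $(\dagger)$, and has an embedding $F$.  Let $A$ be the facewise linear total lift constructed above, with maps $L_Q\colon\R^n\to\R^d$.  Define $G\colon V_\Gamma\to\R^d$ on the vertices in increasing order by
\[
G(p)=G(q)+c_{qp}\,A(qp),
\]
where $q$ is a lower neighbor of $p$; if there is none, choose $G(p)$ freely.  Two lower neighbors $q$ and $r$ give the same value.  Indeed, for $Q=Q(pq,pr)$, the function $G-L_Q\circ F$ is constant on the path $Q\setminus\{p\}$ by \eqref{eq:extreme} and induction, and both prescriptions assign that same constant to $p$.  Thus $G$ is an embedding of the lift.

Fix a vertex $p$.  Let $\eta\in(\R^d)^*$ be generic for $A$ and positive on $A(E^p)$, and now use $\eta\circ G$ as the height.  On a $2$-face $Q$ the resulting orientation is that of the covector $\eta\circ L_Q$, so by Bolker's theorem $Q$ still has one local minimum and one local maximum.

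We claim that all maximal descending paths from a given vertex $v$ end at the same local minimum of $\Gamma$.  Indeed, any two lower neighbors $q,r$ of $v$ both have descending paths to the lowest vertex of $Q(vq,vr)$, so the claim follows by induction on the height of $v$.  Adjacent vertices therefore lead to the same local minimum.  As $\Gamma$ is connected, there is only one local minimum, and it is $p$.

Hence $\langle\eta,G(v)-G(p)\rangle>0$ for all $v\neq p$.  So $G$ is injective, and $G(p)$ is a vertex of the convex hull $P$ of $G(V_\Gamma)$.  The covectors $\eta$ just considered are dense in the dual of the simplicial cone $C_p$ generated by $A(E^p)$, so $P\subseteq G(p)+C_p$.  Each extreme ray of this translated cone passes through $G(q)$ for a neighbor $q$ of $p$, and $G(q)$ is also a vertex of $P$.  The edges of $P$ at $G(p)$ are therefore exactly the $d$ segments $[G(p),G(q)]$.  So $P$ is a simple polytope with graph $\Gamma$ and edge directions $A$.  Its connection is $\theta$, because A3 and (ii) determine the connection.
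\end{proof}

\section{Concluding Remarks}

The proof of Lemma \ref{lem:extend} tests a $2$-face only against the edges that ascend from its highest vertex.  Moreover, at each vertex it is enough to compare one descending edge with the others.  This gives a slightly sharper form of Theorem \ref{thm:main}.

\begin{corollary*}
In a reducible 1-skeleton, choose one descending edge $a_p\in E^p$ at each vertex $p$ that has one.  Suppose that \eqref{eq:dagger} holds whenever $e\in E^p$ ascends and $\gamma$ is the loop that starts with $a_p$ and goes once around $Q(a_p,b)$, for some other descending edge $b\in E^p$.  Then the 1-skeleton has a total lift, and so it satisfies all of $(\dagger)$.
\end{corollary*}

A vertex with $i\geq1$ descending edges thus contributes $(i-1)(d-i)$ tests.  For example, a reducible 1-skeleton with the graph and connection of a tetrahedron needs one test, and one with those of a $3$-cube needs three.

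Finally, Lemma \ref{lem:extend} does not use the positivity of $\lambda$ or of the $m_e$, and it uses the polarizing covector only to order the vertices.  The lemma therefore holds over any field, with these constants merely nonzero, for any order of the vertices that satisfies \eqref{eq:extreme}.

\end{document}
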